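\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\1{{\bf 1}}
\def\sL{{\mathcal L}}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Heat kernel estimates for SBM with Gaussian components]
{An elementary proof of the heat kernel estimates for subordinate Brownian motions with Gaussian components in $C^{1,1}$-open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two-sided estimates of Bae and Kim for the transition density of a subordinate Brownian motion with a Gaussian component, in $\R^d$ and in $C^{1,1}$-open sets. It uses no Harnack or boundary Harnack inequality, no fluctuation theory, and no earlier heat kernel estimate for a process with jumps. The upper bound in open sets is obtained without any scaling condition.
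\end{abstract}

\maketitle

\section{Introduction}

A L\'evy process that both diffuses and jumps can travel from $x$ to $y$ in a short time in two ways: along a nearly continuous path, or by one large jump. Its heat kernel is therefore expected to be comparable, off the diagonal, to the sum of a Gaussian term and a jump term. For jumps of order strictly below $2$, this was shown in $\R^d$ in \cite{SV,CK}. The corresponding Dirichlet heat kernels in $C^{1,1}$-open sets were estimated in \cite{CKS1,CKS2}.

Bae and Kim \cite{BK} extended these results to subordinate Brownian motions whose jump part may have order $2$. Their proof rests on three substantial theorems: the heat kernel estimates for the jump part \cite{M,KM}, an adaptation of the boundary Harnack principle of \cite{KSV}, and the Gaussian lower bound for killed Brownian motion in $C^{1,1}$ domains \cite{Zh,Ch}. Later, Wang \cite{W1} treated subordinate diffusions in $C^{1,\alpha}$-open sets, for complete subordinators and under an extra restriction on the scaling indices. That proof uses a resurrection formula and the box method, and takes the estimates in $\R^d$ from \cite{BK}. Lipschitz sets are treated in \cite{W2}, for jumps of order below $2$, by Carleson estimates and the parabolic Harnack inequality.

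In this paper we prove the three theorems of \cite{BK} without any of these tools. We first fix the setting.

Let $S_t=t+S^0_t$ be a subordinator with $\E e^{-\lambda S_t}=e^{-t\psi(\lambda)}$, where
\[
\psi(\lambda)=\lambda+\phi(\lambda),\qquad \phi(\lambda)=\int_{(0,\infty)}(1-e^{-\lambda s})\,\mu(ds).
\]
As in \cite{BK}, $\int(1\wedge s)\mu(ds)<\infty$ and $\mu(0,\infty)=\infty$. Let $W$ be an independent Brownian motion in $\R^d$, $d\ge1$, with density $p^{(2)}(t,x)=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}$, and put $X_t=W_{S_t}$. Then $X$ has the law of an independent sum $B+Y$, where $B$ is a copy of $W$ and $Y$ is a copy of $W_{S^0}$. The densities of $X_t$ and $Y_t$ and the L\'evy density of $X$ are
\[
p(t,x)=\E\, p^{(2)}(S_t,x),\quad q(t,x)=\E\, p^{(2)}(S^0_t,x),\quad J(x)=j(|x|)=\int p^{(2)}(s,x)\,\mu(ds).
\]
All three are radially decreasing. We write
\[
H(\lambda)=\phi(\lambda)-\lambda\phi'(\lambda),\qquad h(\rho)=\rho^{-d}H(\rho^{-2}).
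\]

\begin{defn}
Let $a\ge0$, $\gamma,\delta>0$ and $0<C_L\le1\le C_U$. A positive function $f$ satisfies $L_a(\gamma,C_L)$ if $f(\lambda v)\ge C_Lv^\gamma f(\lambda)$ for all $\lambda>a$ and $v\ge1$. It satisfies $U_a(\delta,C_U)$ if $f(\lambda v)\le C_Uv^\delta f(\lambda)$ for the same $\lambda$ and $v$.
\end{defn}

The first theorem contains \cite[Theorem 1.3]{BK}. There $H$ is required to satisfy both scaling conditions, and part (1) is stated for bounded $|x|$.

\begin{thm}\label{T:free}
{\rm(1)} For every $T>0$ there are $c_1,c_2>0$ such that for $0<t\le T$ and $x\in\R^d$,
\begin{align*}
c_1^{-1}\Big(t^{-d/2}\wedge\big(p^{(2)}(t,c_2x)+q(t,c_2x)\big)\Big)&\le p(t,x)\\
&\le c_1\Big(t^{-d/2}\wedge\big(p^{(2)}(t,x/2)+q(t,x/2)\big)\Big).
\end{align*}
{\rm(2)} If $H$ satisfies $L_0(\gamma,C_L)$, then there are $c_1,c_2>0$ such that these bounds hold for all $t>0$ and $x\in\R^d$, with $t^{-d/2}$ replaced by $t^{-d/2}\wedge\phi^{-1}(t^{-1})^{d/2}$.
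\end{thm}

An open set $D$ is $C^{1,1}$ with characteristics $(R_0,\Lambda_0)$ if, in the ball of radius $R_0$ about any boundary point and in suitable coordinates, it is the region above the graph of a function whose gradient is bounded by $\Lambda_0$ and is $\Lambda_0$-Lipschitz. For $d=1$ this means that $D$ is a union of intervals whose lengths and mutual distances are at least $R_0$. Let $\delta_D(x)$ be the distance from $x$ to $D^c$. We use the definition only through the well-known ball conditions (see \cite[Section 1]{CKS2}): there is $r_0=r_0(R_0,\Lambda_0)\in(0,1]$ such that if $x\in D$, $\delta_D(x)<r_0$, $z$ is a point of $\partial D$ nearest to $x$, and $n=(x-z)/|x-z|$, then
\begin{equation}\label{balls}
B(z+r_0n,r_0)\subset D\subset\R^d\setminus B(z-r_0n,r_0).
\end{equation}
We say that $D$ has the \emph{path property} if there is $\lambda_0\ge1$ such that any $x,y$ in the same component of $D$ are joined in $D$ by a curve of length at most $\lambda_0|x-y|$. Every bounded $C^{1,1}$-open set has this property.

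Let $p_D(t,x,y)$ be the transition density of the process $X^D$ killed at the exit time $\tau_D$. Put $\Phi(t,x)=1\wedge(\delta_D(x)/\sqrt t)$ and
\[
Q_{c,\beta}(t,x)=t^{-d/2}\wedge\Big(p^{(2)}(t,cx)+\frac{tH(|x|^{-2})}{|x|^d}+\phi^{-1}(t^{-1})^{d/2}e^{-\beta|x|^2\phi^{-1}(t^{-1})}\Big).
\]
The second theorem combines \cite[Theorems 1.5 and 1.6]{BK}.

\begin{thm}\label{T:main}
Let $D\subset\R^d$ be a $C^{1,1}$-open set. Suppose that $H$ satisfies $L_a(\gamma,C_L)$ and $U_a(\delta,C_U)$ with $\delta<2$, for some $a>0$ if $D$ is bounded and for $a=0$ if $D$ is unbounded. For every $T>0$ there are $c_1,c_2,c_3,a_U,a_L>0$ such that the following hold for all $x,y\in D$.

{\rm(1)} For $0<t\le T$,
\[
p_D(t,x,y)\le c_1\Phi(t,x)\Phi(t,y)\,Q_{c_2,a_U}(t,x-y).
\]

{\rm(2)} If $D$ has the path property, in particular if $D$ is bounded, then for $0<t\le T$,
\[
p_D(t,x,y)\ge c_1^{-1}\Phi(t,x)\Phi(t,y)\,Q_{c_3,a_L}(t,x-y).
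\]

{\rm(3)} If $D$ is bounded, then for $t\ge T$,
\[
p_D(t,x,y)\asymp e^{-\lambda_1t}\delta_D(x)\delta_D(y),
\]
where $-\lambda_1<0$ is the largest eigenvalue of the generator of $X^D$.
\end{thm}

The scaling conditions enter the proof of Theorem \ref{T:main} only through the lower bound on $j$ in Lemma \ref{L:j}, and part (1) holds without them. The Green function estimates of \cite{BK} are obtained there by integration in time, and we do not repeat that step.

Each of the three inputs of \cite{BK} is replaced by a short direct argument.
\begin{itemize}
\item The upper bound in $\R^d$ comes from Chebyshev's inequality for $e^{-\lambda S_t}$, applied at a random $\lambda$ (Lemmas \ref{L:S} and \ref{L:up}).
\item The Gaussian lower bound comes from pushing a curve away from $\partial D$ and letting $B$ follow it (Lemmas \ref{L:push} and \ref{L:travel}).
\item The boundary decay comes from one explicit concave barrier (Lemma \ref{L:barrier}).
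\end{itemize}

Several ingredients are borrowed. The tail estimate in terms of $H$ and the comparison of $j$ with $h$ are due to Mimica \cite{M}; we give direct proofs. The convolution approach in $\R^d$ is that of \cite{SV,BK}. Barriers were used in place of the boundary Harnack principle by Bogdan, Grzywny and Ryznar \cite{BGR1,BGR2}, who built them from the renewal function of the ladder height process. Ours is a version of Mou's barrier for integro-differential equations \cite[Lemma 5.4]{Mou}. The comparison with subordinate killed Brownian motion, the one-jump lower bound, the first exit decomposition and the semigroup arguments follow \cite{CKS2,BGR2}. Lemma \ref{L:push} is Federer's argument for sets of positive reach \cite{F}, and part (3) is the usual intrinsic ultracontractivity argument \cite{DS}.

Below, $c$ denotes a positive constant that may change at each occurrence. It may depend on $d,\phi,T$ and $D$, but not on $t$ or on the points considered. We write $f\asymp g$ if $f/g$ lies between two such constants.

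\section{Heat kernel estimates in $\R^d$}

Since $\psi$ is concave and $\psi(0)=0$, the function $t\mapsto t\psi(\lambda/t)$ is increasing. Next, $H(\lambda)$ is the $\mu$-integral of $1-(1+v)e^{-v}=v^2\int_0^1ue^{-uv}du$ at $v=\lambda s$. This function increases in $v$, and it decreases after division by $v^2$. Hence
\begin{equation}\label{H}
H(\lambda)\asymp\int(1\wedge\lambda^2s^2)\,\mu(ds),\qquad H(\lambda)\le H(\lambda v)\le v^2H(\lambda)\quad(v\ge1).
\end{equation}
In particular, $h$ is decreasing and $h(2\rho)\asymp h(\rho)$.

\begin{lemma}\label{L:S}
{\rm(i)} If $t\psi(\lambda)\le A$, then $\P(\lambda S_t\le A+1)\ge e^{-A}-e^{-A-1}$.

{\rm(ii)} If $t\psi(\lambda)\le1/2$, then $\P(\lambda S_t>1)\le c\,tH(\lambda)$.
\end{lemma}

\begin{proof}
For (i), note that $e^{-A}\le\E e^{-\lambda S_t}\le\P(\lambda S_t\le A+1)+e^{-A-1}$. In (ii), the variable $e^{-\lambda S_t}$ has mean at least $e^{-1/2}$ and variance
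\[
e^{-t\psi(2\lambda)}-e^{-2t\psi(\lambda)}\le t\big(2\psi(\lambda)-\psi(2\lambda)\big)=t\int(1-e^{-\lambda s})^2\mu(ds)\le c\,tH(\lambda).
\]
Apply Chebyshev's inequality to the event $\{e^{-\lambda S_t}<e^{-1}\}$.
\end{proof}

Taking $\lambda=1/t$ in (i) and $K=1+T\psi(1/T)$, we obtain
\begin{equation}\label{clock}
\P(t\le S_t\le Kt)\ge c,\qquad 0<t\le T.
\end{equation}

\subsection{Upper bounds}

\begin{lemma}\label{L:up}
We have $j\le ch$. For every $T>0$ there is $b_0>0$ such that for $0<t\le T$ and $x\ne0$,
\[
p(t,x)\le c\,G(t,|x|),\qquad\text{where }\ G(t,\rho)=\rho^{-d}e^{-b_0\rho^2/t}+th(\rho).
\]
\end{lemma}

\begin{proof}
With $\rho=|x|$, we have $p^{(2)}(s,x)\le c\rho^{-d}e^{-\rho^2/(8s)}\le c\rho^{-d}(1\wedge\rho^{-4}s^2)$. By \eqref{H}, this gives $j\le ch$.

Let $\eta$ be an exponential variable of mean one, independent of $S$, and let $\Lambda=8\eta/\rho^2$. Then
\[
p(t,x)\le c\rho^{-d}\,\E e^{-\rho^2/(8S_t)}=c\rho^{-d}\,\P(\Lambda S_t>1).
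\]
Define $b_0$ by $T\psi(8b_0/T)=1/2$. On $\{\Lambda\le8b_0/t\}$ we have $t\psi(\Lambda)\le1/2$. Conditioning on $\Lambda$ and using Lemma \ref{L:S}(ii) and \eqref{H}, we get
\[
\P(\Lambda S_t>1)\le\P(\Lambda>8b_0/t)+c\,t\,\E H(\Lambda)\le e^{-b_0\rho^2/t}+c\,tH(\rho^{-2})\,\E(1+64\eta^2).\qedhere
\]
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{L:j}
Suppose that $H$ satisfies $L_a(\gamma,C_L)$ and $U_a(\delta,C_U)$ with $\delta<2$. For every $M>0$ there is $c>0$ with $j\ge ch$ on $(0,M]$. If $a=0$, one may take $M=\infty$.
\end{lemma}

\begin{proof}
For $A>1$ and $v>0$,
\[
1\wedge v^2\le\1_{[1/A,A]}(v)+A^{-2}\big(1\wedge(Av)^2\big)+1\wedge(v/A)^2.
\]
Put $v=\lambda s$ with $\lambda=\rho^{-2}>Aa$, and integrate against $\mu$. By \eqref{H} and the scaling conditions,
\[
H(\lambda)\le c\,\mu\big([\rho^2/A,A\rho^2]\big)+c\big(C_UA^{\delta-2}+C_L^{-1}A^{-\gamma}\big)H(\lambda),
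\]
with $c$ independent of $A$. Fix $A$ so large that the last term is at most $H(\lambda)/2$. Since $p^{(2)}(s,x)\ge c\rho^{-d}$ for $|x|=\rho$ and $s\in[\rho^2/A,A\rho^2]$, we get $j(\rho)\ge ch(\rho)$. If $a>0$, the range $(Aa)^{-1/2}\le\rho\le M$ remains. There $h$ is bounded and $j\ge j(M)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:free}]
Let $R=\sqrt t$ in case (1), and $R=\sqrt t\vee\phi^{-1}(t^{-1})^{-1/2}$ in case (2). Thus the on-diagonal term in the theorem is $R^{-d}$.

We have $p(t,x)=\int p^{(2)}(t,x-y)q(t,y)\,dy$, and either $|x-y|\ge|x|/2$ or $|y|\ge|x|/2$. Hence
\[
p(t,x)\le p^{(2)}(t,x/2)+q(t,x/2),\qquad p(t,x)\le p^{(2)}(t,0)\wedge q(t,0).
\]
In case (2), integrating $(\phi(u)/u)'=-H(u)/u^2$ over $(\lambda,\infty)$ gives $\phi(\lambda)=\int_1^\infty H(\lambda v)v^{-2}dv$. So $\phi$ also satisfies $L_0(\gamma,C_L)$. With $\lambda=\phi^{-1}(t^{-1})$, Fourier inversion yields
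\[
q(t,0)=\frac{\lambda^{d/2}}{(2\pi)^d}\int e^{-t\phi(\lambda|\xi|^2)}d\xi\le c\lambda^{d/2}\Big(1+\int_{|\xi|>1}e^{-C_L|\xi|^{2\gamma}}d\xi\Big).
\]
Therefore $p(t,0)\le cR^{-d}$ in both cases, and the upper bounds follow.

For the lower bounds, observe that $t\psi(R^{-2})\le A$, with $A=T\psi(1/T)$ in case (1) and $A=2$ in case (2). Each of $B_t,Y_t,X_t$ is distributed as $W$ at an independent time not exceeding $S_t$. By Lemma \ref{L:S}(i), each lies in $B(0,R)$ with probability at least a constant $c_0>0$. Choose a constant $\eps\in(0,1)$ with $p(t,0)|B(0,\eps R)|\le c_0/2$. If $|x|\le\eps R$, then
\[
c_0/2\le\P(\eps R\le|X_t|<R)\le p(t,x)|B(0,R)|,
\]
so $p(t,x)\ge cR^{-d}$. If $|x|>\eps R$, then $|x-y|\le c_2|x|$ for $|y|<R$, where $c_2=1+1/\eps$. Restrict the convolution to $|y|<R$, with the factors in either order. This gives $p(t,x)\ge c_0p^{(2)}(t,c_2x)$ and $p(t,x)\ge c_0q(t,c_2x)$.
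\end{proof}

\section{Dirichlet heat kernel estimates in $C^{1,1}$-open sets}

We use the standard facts that $p_D$ is continuous and symmetric, has the semigroup property, and satisfies $p_D(t,x,y)\le p(t,x-y)$. We also use the L\'evy system formula in the following form. If $U$ is open, $x\in U$, and $E$ is a Borel set at positive distance from $U$, then for Borel $g\ge0$,
\begin{equation}\label{levy}
\E_x\big[g(\tau_U,X_{\tau_U});\,X_{\tau_U}\in E\big]=\E_x\int_0^{\tau_U}\!\!\int_E g(s,z)J(X_s-z)\,dz\,ds.
\end{equation}

We first show that the last term of $Q_{c,\beta}$ can be discarded. Put
\[
F_b(t,\rho)=t^{-d/2}\wedge\big(t^{-d/2}e^{-b\rho^2/t}+th(\rho)\big).
\]

\begin{lemma}\label{L:Q}
For $b,T>0$ there is $\beta>0$ such that $Q_{2\sqrt b,\beta}(t,x)\asymp F_b(t,|x|)$ for $0<t\le T$ and $x\in\R^d$.
\end{lemma}

\begin{proof}
If $|x|^2\le t$, both sides are comparable to $t^{-d/2}$. Let $|x|^2>t$. By the concavity of $\phi$, the number $m=t\phi^{-1}(t^{-1})$ is at least $m_0=T\phi^{-1}(T^{-1})$. For $\beta=2b/m_0$, the last term of $Q_{2\sqrt b,\beta}$ equals
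\[
t^{-d/2}m^{d/2}e^{-\beta m|x|^2/t}\le t^{-d/2}\big(m^{d/2}e^{-\beta m/2}\big)e^{-b|x|^2/t}\le c\,t^{-d/2}e^{-b|x|^2/t}.\qedhere
\]
\end{proof}

It therefore suffices to prove parts (1) and (2) of Theorem \ref{T:main} with $F_b$ in place of $Q$, where $b$ may differ in the two parts.

\subsection{Lower bounds}

We need two classical facts about Brownian motion. First, for $\eps>0$ and Lipschitz $g:[0,t]\to\R^d$ with $g(0)=0$,
\begin{equation}\label{CM}
\P_0\Big(\sup_{s\le t}|B_s-g(s)|<\eps\Big)\ge e^{-\frac14\int_0^t|g'(s)|^2ds}\;\P_0\Big(\sup_{s\le t}|B_s|<\eps\Big)>0.
\end{equation}
This follows from the Cameron--Martin formula and Jensen's inequality, since the event on the right is symmetric. Second, let $p^{(2)}_V$ denote the Dirichlet heat kernel of $\Delta$ in $V$. For $0<s_0<s_1$ there is $c>0$ such that
\begin{equation}\label{hopf}
p^{(2)}_{B(0,1)}(s,z,w)\ge c(1-|z|),\qquad s_0\le s\le s_1,\ \ |z|<1,\ \ |w|\le1/2.
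\end{equation}
This is the parabolic Hopf lemma for the unit ball; see \cite{MS} for much more precise bounds.

Let $0<r\le r_0$ and $x\in D$. Put $x^*=x$ if $\delta_D(x)\ge r$. Otherwise put $x^*=z+rn$, with $z$ and $n$ as in \eqref{balls}. In both cases
\begin{equation}\label{star}
B(x^*,r)\subset D,\qquad r-|x-x^*|=r\wedge\delta_D(x).
\end{equation}

\begin{lemma}\label{L:push}
For all $x,y\in D$ we have $|x^*-y^*|\le2|x-y|$.
\end{lemma}

\begin{proof}
Let $v=y^*-x^*$. We claim that $(x-x^*)\cdot v\le|v|^2/4$, and may assume $x\ne x^*$. The ball $B(y^*,r)$ is disjoint from the exterior ball $B(x^*-(r+r_0)n,r_0)$, so $|v+(r+r_0)n|\ge r+r_0$. Squaring gives $-n\cdot v\le|v|^2/(4r)$. The claim follows because $x-x^*=-(r-\delta_D(x))n$. By symmetry, $(y^*-y)\cdot v\le|v|^2/4$. Hence
\[
|v|^2=(y^*-y)\cdot v+(y-x)\cdot v+(x-x^*)\cdot v\le|v|^2/2+|x-y||v|.\qedhere
\]
\end{proof}

In the rest of this subsection, $0<t\le T$ and $r=(r_0/3)\sqrt{t/T}$.

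\begin{lemma}\label{L:enter}
For $x\in D$ and $u\in B(x^*,r/2)$ we have $p_D(t,x,u)\ge c\,\Phi(t,x)\,t^{-d/2}$.
\end{lemma}

\begin{proof}
Let $V=B(x^*,r)$. If $W$ stays in $V$ until time $S_t$, then $X$ stays in $D$ until time $t$. Hence $p_D(t,x,u)\ge\E\,p_V^{(2)}(S_t,x,u)$ for almost every $u$. On the event in \eqref{clock}, $S_t/r^2$ lies in a fixed compact subinterval of $(0,\infty)$. There, by scaling, \eqref{hopf} and \eqref{star},
\[
p_V^{(2)}(S_t,x,u)\ge c\,r^{-d}\big(1\wedge(\delta_D(x)/r)\big).
\]
This proves the bound for almost every $u$, and then for every $u$ by continuity.
\end{proof}

\begin{lemma}\label{L:travel}
Let $x,y\in D$, $\rho=|x-y|$, $u\in B(x^*,r/8)$, and
\[
\pi(u)=\P_u\big(\tau_D>t,\ X_t\in B(y^*,r/2)\big).
\]

{\rm(i)} If a curve of length $\ell$ joins $x$ to $y$ in $D$, then $\pi(u)\ge c\,e^{-\ell^2/t}$.

{\rm(ii)} If $\rho\ge3r$, then $\pi(u)\ge c\,t^{1+d/2}j(2\rho)$.
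\end{lemma}

\begin{proof}
Each $Z\in\{B,Y,X\}$ is distributed as $W$ run with an independent clock that is at most $S_t$ on $[0,t]$. By \eqref{clock} and Brownian scaling,
\begin{equation}\label{small}
\P_0\Big(\sup_{s\le t}|Z_s|<r/8\Big)\ge\P(S_t\le Kt)\,\P_0\Big(\sup_{s\le Kt}|W_s|<r/8\Big)\ge c.
\end{equation}

(i) By Lemma \ref{L:push}, the map $w\mapsto w^*$ sends the given curve to a curve from $x^*$ to $y^*$ of length at most $2\ell$. Parametrize the new curve as $x^*+g(s)$, $0\le s\le t$, with $|g'|\le2\ell/t$. By \eqref{CM}, \eqref{small} and independence, with probability at least $ce^{-\ell^2/t}$ we have both $|B_s-g(s)|<r/8$ and $|Y_s|<r/8$ for all $s\le t$. On this event $u+B_s+Y_s$ stays within $3r/8$ of $x^*+g(s)$. By \eqref{star} it stays in $D$, and it ends in $B(y^*,r/2)$.

(ii) Let $U=B(u,r/8)$ and $E=B(y^*,r/4)$. The distance between a point of $U$ and a point of $E$ lies between $\rho-5r/2>0$ and $\rho+5r/2\le2\rho$. By \eqref{levy} and \eqref{small},
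\[
\P_u(\tau_U\le t,\ X_{\tau_U}\in E)\ge t\,\P_u(\tau_U>t)\,|E|\,j(2\rho)\ge c\,t^{1+d/2}j(2\rho).
\]
By the strong Markov property and \eqref{small}, with conditional probability at least $c$ the process then stays in $B(y^*,r/2)$ for a further time $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
Let $\rho=|x-y|$. The semigroup property, symmetry and Lemma \ref{L:enter} give
\begin{align*}
p_D(3t,x,y)&\ge\int_{B(x^*,r/8)}\int_{B(y^*,r/2)}p_D(t,x,u)\,p_D(t,u,v)\,p_D(t,v,y)\,dv\,du\\
&\ge c\,\Phi(t,x)\Phi(t,y)\,t^{-d/2}\inf_{u\in B(x^*,r/8)}\pi(u).
\end{align*}
We claim that $t^{-d/2}\pi(u)\ge cF_b(t,\rho)$ with $b=\lambda_0^2$. Replacing $t$ by $t/3$ then completes the proof.

If $\rho\ge3r$, then Lemmas \ref{L:travel}(ii) and \ref{L:j} give $t^{-d/2}\pi(u)\ge c\,th(\rho)$. Here we take $M=2\diam D$ when $D$ is bounded. If $x$ and $y$ lie in the same component, Lemma \ref{L:travel}(i) gives $\pi(u)\ge ce^{-b\rho^2/t}$, which is bounded below when $\rho<3r$. The claim follows for such $x,y$.

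Suppose that $x$ and $y$ lie in different components. Apply \eqref{star} and Lemma \ref{L:push} with radius $r_0$ in place of $r$. The two balls are disjoint, so $\rho\ge r_0\ge3r$. By \eqref{H}, $H(\rho^{-2})\ge(r_0/\rho)^4H(r_0^{-2})$, and hence
\[
t^{-d/2}e^{-b\rho^2/t}\le c\,t^2\rho^{-d-4}\le c\,th(\rho).
\]
So the jump term alone proves the claim in this case.
\end{proof}

\subsection{Upper bounds}

The generator of $X$ is
\[
\sL u(w)=\Delta u(w)+\frac12\int\big(u(w+z)+u(w-z)-2u(w)\big)J(z)\,dz.
\]
The next lemma uses only the exterior ball, the symmetry of $J$, and the fact that $\int(1\wedge|z|^2)J(z)\,dz<\infty$.

\begin{lemma}\label{L:barrier}
There is $r_1\in(0,r_0/2]$ with the following property. If $x\in D$, $\delta_D(x)<r\le r_1$ and $U=D\cap B(x,r)$, then
\[
\E_x\tau_U\le4r\,\delta_D(x),\qquad\P_x(X_{\tau_U}\in D)\le c\,\delta_D(x)/r,
\]
with $c$ independent of $r$.
\end{lemma}

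\begin{proof}
For $s>0$ put
\[
k(s)=\frac d{r_0}+\int_{|z|\le1}\Big(\frac{|z|^2}{r_0}+(|z|-s)^+\Big)J(z)\,dz+\int_{|z|>1}J(z)\,dz.
\]
This function is continuous. It is integrable near $0$, because $\int_0^\infty(|z|-s)^+ds=|z|^2/2$. Choose $r_1\le r_0/2$ with $\int_0^{2r_1}k\le1/2$. Define $f$ on $[0,\infty)$ by
\[
f(0)=0,\qquad f'(s)=1-\frac s{4r}-\int_0^sk\quad(0\le s<2r),\qquad f(s)=f(2r)\quad(s\ge2r).
\]
Then $f$ is concave, $0\le f'\le1$ and $0\le f\le2r\le1$.

Place the origin at the center of the exterior ball in \eqref{balls}, and let
\[
u(w)=f\big((|w|-r_0)^+\big).
\]
Then $u(x)\le\delta_D(x)$. Fix $w\in U$ and put $s=|w|-r_0$, so that $0<s<2r$. Since $|w\pm z|-r_0\ge s-|z|$, we have $(|w\pm z|-r_0)^+\le|w\pm z|-r_0+(|z|-s)^+$. As $f$ lies below its tangent at $s$,
\[
u(w\pm z)-u(w)\le f'(s)\big(|w\pm z|-|w|\big)+(|z|-s)^+.
\]
Moreover,
\[
|w+z|+|w-z|\le2\sqrt{|w|^2+|z|^2}\le2|w|+|z|^2/r_0.
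\]
Use these bounds for $|z|\le1$, and $0\le u\le1$ for $|z|>1$. Together with $\Delta u(w)=f''(s)+(d-1)f'(s)/|w|$, they give
\[
\sL u(w)\le f''(s)+k(s)=-\frac1{4r}.
\]
The function $u$ is bounded and continuous on $\R^d$, and is $C^2$ in $U$. So Dynkin's formula applies on every open $V\ni x$ with $\overline V\subset U$ (mollify $u$; the operator $\sL$ commutes with convolution). Since $u\ge0$, it gives $\E_x\tau_V\le4r\,u(x)\le4r\,\delta_D(x)$. Letting $V$ increase to $U$ and using quasi-left-continuity, we obtain the first estimate.

For the second, let $g(w)=1-e^{-|w-x|^2/r^2}$. Then $g(x)=0$, and $|\sL g|\le cr^{-2}$ because $r\le1$. If $X_{\tau_U}\in D$, then $X_{\tau_U}\notin B(x,r)$. By Dynkin's formula,
\[
(1-e^{-1})\,\P_x(X_{\tau_U}\in D)\le\E_xg(X_{\tau_U})\le c\,r^{-2}\,\E_x\tau_U.\qedhere
\]
\end{proof}

From now on, $0<t\le T$ and $r=r_1\sqrt{t/T}$. Note that the function $G$ of Lemma \ref{L:up} is increasing in $t$ and decreasing in $\rho$.

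\begin{prop}\label{P:one}
For $x\in D$ we have $\P_x(\tau_D>t)\le c\,\Phi(t,x)$. If $y\in D$ and $\rho=|x-y|\ge4r$, then also
\[
p_D(t,x,y)\le c\,\Phi(t,x)\,G(t,\rho/4).
\]
\end{prop}

\begin{proof}
If $\delta_D(x)\ge r$, then $\Phi(t,x)\ge c$, and Lemma \ref{L:up} suffices. Otherwise $\Phi(t,x)\asymp\delta_D(x)/r$, and we let $U=D\cap B(x,r)$. The first bound follows from Lemma \ref{L:barrier} and
\[
\P_x(\tau_D>t)\le t^{-1}\E_x\tau_U+\P_x(X_{\tau_U}\in D).
\]
For the second, the strong Markov property and $y\notin\overline U$ give
\[
p_D(t,x,y)\le\E_x\big[p(t-\tau_U,X_{\tau_U}-y);\ \tau_U<t,\ X_{\tau_U}\in D\big].
\]
Split the expectation according to whether $X_{\tau_U}$ lies in $E=B(y,\rho/2)$. Off $E$, the integrand is at most $cG(t,\rho/2)$ by Lemma \ref{L:up}. The distance from $E$ to $U$ is at least $\rho/4$, so on $E$ we may use \eqref{levy} and $\int p(t-s,z-y)\,dz=1$. This yields
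\[
p_D(t,x,y)\le c\,G(t,\rho/2)\,\P_x(X_{\tau_U}\in D)+j(\rho/4)\,\E_x\tau_U.
\]
Now apply Lemma \ref{L:barrier}, together with $r^2j(\rho/4)\le c\,th(\rho/4)\le c\,G(t,\rho/4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
By the semigroup property and Proposition \ref{P:one},
\begin{equation}\label{near}
p_D(t,x,y)\le\P_x(\tau_D>t/3)\,p(t/3,0)\,\P_y(\tau_D>t/3)\le c\,\Phi(t,x)\Phi(t,y)\,t^{-d/2}.
\end{equation}
This suffices if $\rho=|x-y|<8r$, since then $F_b(t,\rho)\asymp t^{-d/2}$.

Let $\rho\ge8r$. Every $z\in D$ is at distance at least $\rho/2$ from $x$ or from $y$. Split the integral $p_D(t,x,y)=\int_Dp_D(t/2,x,z)p_D(t/2,z,y)\,dz$ accordingly. Proposition \ref{P:one} at time $t/2$ gives
\begin{align*}
p_D(t,x,y)&\le c\,G(t/2,\rho/8)\Big(\Phi(t,x)\,\P_y(\tau_D>t/2)+\Phi(t,y)\,\P_x(\tau_D>t/2)\Big)\\
&\le c\,\Phi(t,x)\Phi(t,y)\Big(t^{-d/2}e^{-b_0\rho^2/(32t)}+th(\rho)\Big).
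\end{align*}
Together with \eqref{near}, this is the required bound with $b=b_0/32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(3)]
Since $D$ is bounded, parts (1) and (2) give $p_D(T,x,y)\asymp\delta_D(x)\delta_D(y)$. The semigroup operator $P^D_T$ of $X^D$ is therefore Hilbert--Schmidt on $L^2(D)$, with a positive symmetric kernel. Hence $-\lambda_1$ has an eigenfunction $\varphi\ge0$, and $\varphi=e^{\lambda_1T}P^D_T\varphi\asymp\delta_D$. Thus $p_D(T,z,y)\asymp\varphi(z)\varphi(y)$. Applying $P^D_{t-T}$ in the variable $z$, we conclude that for $t\ge T$,
\[
p_D(t,x,y)\asymp e^{-\lambda_1(t-T)}\varphi(x)\varphi(y)\asymp e^{-\lambda_1t}\delta_D(x)\delta_D(y).\qedhere
\]
\end{proof}

\end{document}
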